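\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal{E}}

\title{\Large\bf Hole Filling and Polynomial Growth Harmonic Functions on Groups of Polynomial Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Jost proved that on a Cayley graph with volume growth of degree $D$, the harmonic functions of growth at most $d$ form a space of dimension at most $Cd^{D-1}$. They obtained the same bound for graphs of bounded geometry roughly isometric to such a Cayley graph. We give a short elementary proof of both theorems, based on a hole filling inequality for the Dirichlet energy. It uses neither Pansu's volume asymptotics, nor a mean value inequality, nor polynomials on nilpotent groups.
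\end{abstract}

\section{Introduction}

Kleiner's proof \cite{Kl} of Gromov's theorem \cite{G} rests on the finite dimensionality of the spaces of polynomial growth harmonic functions on a group of polynomial volume growth. Hua and Jost \cite{HJ} bounded these dimensions by the same power of the growth rate as in Euclidean space. In this paper we prove their estimate using only the Cauchy--Schwarz inequality, summation by parts and linear algebra.

The problem comes from Riemannian geometry. Yau conjectured finite dimensionality for complete $n$-manifolds of nonnegative Ricci curvature, and Colding and Minicozzi \cite{CM1} proved it from volume doubling and the Poincar\'e inequality. The bound $Cd^{n-1}$ for growth rate $d$ is due to Colding--Minicozzi \cite{CM2} and Li \cite{L}. For graphs with volume doubling and the Poincar\'e inequality, Delmotte \cite{De} obtained a bound polynomial in $d$. On a group of growth degree $D$, these two properties give $Cd^D$ by the usual arguments, and the difficulty is to save one more power of $d$.

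Let $G$ be an infinite group with a finite symmetric generating set $S$ and word metric $d^S$, and let $\beta_S(n)$ be the cardinality of a closed ball of radius $n$. The group has polynomial volume growth with \emph{homogeneous dimension} $D\geq1$ if
\begin{equation}\label{growth}
C_1n^D\leq\beta_S(n)\leq C_2n^D\qquad(n\geq1)
\end{equation}
for some $C_1,C_2>0$. By the theorems of Gromov \cite{G} and Bass \cite{Ba}, every infinite group whose growth function is bounded by a polynomial has such a $D$. These theorems serve only to define the exponent in the statements below.

A real function $u$ on a connected, locally finite graph $X$ is \emph{harmonic} if $\sum_{y\sim x}(u(y)-u(x))=0$ at each vertex $x$. Given a vertex $p$, let $H^d(X)$ be the space of harmonic functions with $|u(x)|\leq C_u(1+d^X(p,x))^d$, where $d^X$ is the graph distance. For the Cayley graph we write $H^d(G,S)$.

\begin{theorem}[Hua--Jost \cite{HJ}]\label{main1}
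If $G$ has polynomial volume growth with homogeneous dimension $D$, then
$$\dim H^d(G,S)\leq C(S)\,d^{D-1}\qquad\text{for all }d\geq1.$$
\end{theorem}

The proof in \cite{HJ} follows Li's argument. It takes a mean value inequality from Moser iteration, and it saves the last power of $d$ through Pansu's theorem \cite{P} that $\beta_S(n)/n^D$ converges. A second proof is due to Meyerovitch, Perl, Tointon and Yadin \cite{MPTY}. Starting from finite dimensionality, they reprove Alexopoulos' theorem \cite{Al} that the functions in question are polynomials with respect to a nilpotent subgroup of finite index. They then compute the dimension by studying the Laplacian on polynomials. Their result is finer than Theorem \ref{main1}, and shows that the exponent $D-1$ is attained exactly for virtually abelian groups. We do not recover this refinement. Their method depends on the group action, so it does not apply to the following extension.

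\begin{theorem}[Hua--Jost \cite{HJ}]\label{main2}
Let $X$ be a connected graph of bounded degree which is roughly isometric to a Cayley graph of a group of polynomial volume growth with homogeneous dimension $D$. Then
$$\dim H^d(X)\leq C(X)\,d^{D-1}\qquad\text{for all }d\geq1.$$
\end{theorem}

Pansu's asymptotics need not survive a rough isometry, so in \cite{HJ} the functions are moved from $X$ to an enlarged group, where a second mean value inequality is proved. Here both theorems follow from a single argument, carried out on the graph itself.

The idea is as follows. Cut the region between the radii $R$ and $2R$ into $m$ annuli of equal width, and consider a $k$-dimensional space of harmonic functions. Across each annulus the Dirichlet energy grows by a fixed factor $\theta>1$, provided that the function has mean zero on certain small balls in that annulus. We do not estimate the number of balls in any one annulus. The annuli are disjoint, so there are $O(m^D)$ balls in total. Hence the determinant of the energy form grows by a factor of at least $\theta^{mk-O(m^D)}$ from $R$ to $2R$. Polynomial growth allows only $2^{k(2d+D)}$ on average, and taking $m$ to be a large multiple of $d$ gives $k=O(d^{D-1})$.

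The individual tools are known. Imposing zero means on small balls, combining the Poincar\'e and reverse Poincar\'e inequalities, and comparing Gram determinants is the method of \cite{CM1} and \cite{Kl}; see also \cite{ST,T}. The scale $R/d$ comes from \cite{CM2,L}. Closest in spirit is the work of Li and Wang \cite{LW} on elliptic operators in $\mathbb R^n$, where the growth of the determinant of the Dirichlet form is bounded below through eigenvalues of the boundary spheres. Hole filling is Widman's device \cite{Wi}. The path arguments in Lemmas \ref{cayley} and \ref{rough} are of the kind used by Coulhon and Saloff-Coste \cite{CS1,CS2}. Our contribution is to apply hole filling on all the annuli and add up the codimensions, which removes the need for both elliptic regularity and fine volume estimates.

\section{Preliminaries and Notations}

Throughout, $X$ is a connected graph with all degrees at most $\Delta$, identified with its vertex set. All radii are integers. We write $B_x(r)$ for the closed ball of radius $r$ about $x$. For a finite set $\Omega\subset X$ and a function $u:X\to\mathbb R$, we write $|\Omega|$ for the cardinality and put
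$$N_r(\Omega)=\bigcup_{x\in\Omega}B_x(r),\qquad
|\nabla u|^2(x)=\sum_{y\sim x}(u(y)-u(x))^2,\qquad
\E(u,\Omega)=\sum_{x\in\Omega}|\nabla u|^2(x).$$

We need two properties of $X$, with constants $A,D\geq1$ and an integer $\lambda\geq1$. The first is the volume bound
\begin{equation}\label{V}
A^{-1}r^D\leq|B_x(r)|\leq Ar^D\qquad(x\in X,\ r\geq1).
\end{equation}
The second is a form of the Poincar\'e inequality: for all $u$, all finite $\Omega$ and all $r\geq1$,
\begin{equation}\label{P}
\sum_{x\in\Omega}\ \sum_{y\in B_x(r)}(u(x)-u(y))^2\leq Ar^{D+2}\,\E(u,N_{\lambda r}(\Omega)).
\end{equation}

\begin{lemma}\label{cayley}
A Cayley graph $(G,S)$ with \eqref{growth} satisfies \eqref{V} and \eqref{P}, with $\lambda=1$.
\end{lemma}

\begin{proof}
Since $B_x(r)=xB_e(r)$, \eqref{V} is a restatement of \eqref{growth}. Write $g\in B_e(r)$ as $s_1\cdots s_n$ with $s_i\in S$ and $n\leq r$. By the Cauchy--Schwarz inequality,
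$$(u(x)-u(xg))^2\leq r\sum_{i=1}^{n}|\nabla u|^2(xs_1\cdots s_{i-1}).$$
Each map $x\mapsto xs_1\cdots s_{i-1}$ sends $\Omega$ injectively into $N_r(\Omega)$. Therefore
$$\sum_{x\in\Omega}(u(x)-u(xg))^2\leq r^2\,\E(u,N_r(\Omega)).$$
Summing over the at most $C_2r^D$ elements $g\in B_e(r)$ gives \eqref{P}.
\end{proof}

\section{Hole filling inequality and optimal dimension estimate}

In this section $X$ satisfies \eqref{V} and \eqref{P}. Fix $p\in X$ and put
$$|x|=d^X(p,x),\qquad Q_t(u)=\sum_{|x|<t}|\nabla u|^2(x).$$
The quadratic forms $Q_t$ are nonnegative and nondecreasing in $t$. We also fix the constants
$$\kappa=6\lambda+2,\qquad M=3^{D+2}A^2\Delta,\qquad\theta=1+M^{-1}.$$

\begin{lemma}[Hole filling inequality]\label{hole}
Let $t,r\geq1$ and $T=\{x:t\leq|x|<t+\kappa r\}$. There is a set $Z\subset X$ with $|Z|\leq Ar^{-D}|T|$ such that
$$Q_{t+\kappa r}(u)\geq\theta\,Q_t(u)$$
for every harmonic function $u$ which has mean zero on each ball $B_z(r)$, $z\in Z$.
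\end{lemma}

\begin{proof}
Put $s=t+3\lambda r$ and $\Omega=\{x:s\leq|x|\leq s+r\}$, so that $N_{3\lambda r}(\Omega)\subset T$. Let $Z$ be a maximal subset of $\Omega$ whose points are at mutual distances greater than $2r$. The balls $B_z(r)$, $z\in Z$, are disjoint and lie in $T$. Thus \eqref{V} gives $|Z|\leq Ar^{-D}|T|$.

Let $u$ be as in the statement. By maximality, each $x\in\Omega$ is within distance $2r$ of some $z\in Z$, and then $B_z(r)\subset B_x(3r)$. Since $u$ has mean zero on $B_z(r)$,
$$u(x)^2=\Big(\frac1{|B_z(r)|}\sum_{y\in B_z(r)}(u(x)-u(y))\Big)^2\leq\frac A{r^D}\sum_{y\in B_x(3r)}(u(x)-u(y))^2.$$
Summing over $\Omega$ and applying \eqref{P} with radius $3r$, we get
\begin{equation}\label{poinc}
\sum_{x\in\Omega}u(x)^2\leq3^{D+2}A^2r^2\,\E(u,T).
\end{equation}

Next let $\eta(x)$ equal $1$ for $|x|\leq s$, equal $(s+r-|x|)/r$ on $\Omega$, and vanish for $|x|\geq s+r$. For neighbors $x,y$ we have $|\eta(x)-\eta(y)|\leq1/r$, and $\eta(x)=\eta(y)$ unless both lie in $\Omega$. Writing the arguments as subscripts, we have the standard identity
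$$(\eta_xu_x-\eta_yu_y)^2=(u_x-u_y)(\eta_x^2u_x-\eta_y^2u_y)+u_xu_y(\eta_x-\eta_y)^2.$$
Sum it over all ordered pairs of neighbors. The first term on the right contributes $2\sum_x\eta_x^2u_x\sum_{y\sim x}(u_x-u_y)$, which vanishes because $u$ is harmonic. Since $\eta=1$ on $B_p(t)$ and $2u_xu_y\leq u_x^2+u_y^2$, it follows that
\begin{equation}\label{cacc}
Q_t(u)\leq\sum_x|\nabla(\eta u)|^2(x)=\sum_x\sum_{y\sim x}u_xu_y(\eta_x-\eta_y)^2\leq\frac\Delta{r^2}\sum_{x\in\Omega}u(x)^2.
\end{equation}
Together, \eqref{poinc} and \eqref{cacc} give
$$Q_t(u)\leq M\,\E(u,T)=M\big(Q_{t+\kappa r}(u)-Q_t(u)\big),$$
which is the claim.
\end{proof}

On a finite dimensional space of functions, $\det Q_t$ will denote the determinant of the matrix of $Q_t$ in a fixed basis.

\begin{lemma}\label{det}
Let $t,r,T$ be as in Lemma \ref{hole}, and let $K$ be a $k$-dimensional space of harmonic functions on which $Q_t$ is positive definite. Then, on $K$,
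$$\det Q_{t+\kappa r}\geq\theta^{\,k-Ar^{-D}|T|}\det Q_t.$$
\end{lemma}

\begin{proof}
Diagonalize $Q_{t+\kappa r}$ with respect to the inner product $Q_t$. The eigenvalues are all at least $1$, and their product is $\det Q_{t+\kappa r}/\det Q_t$. At most $|Z|$ of them are less than $\theta$. Indeed, otherwise the span of the corresponding eigenvectors would contain a function $u\neq0$ satisfying the $|Z|$ linear conditions of Lemma \ref{hole}, and yet $Q_{t+\kappa r}(u)<\theta Q_t(u)$. So the product is at least $\theta^{k-|Z|}$.
\end{proof}

\begin{theorem}\label{general}
If $X$ satisfies \eqref{V} and \eqref{P}, then $\dim H^d(X)\leq Cd^{D-1}$ for all $d\geq1$, where $C$ depends only on $A,D,\lambda,\Delta$.
\end{theorem}

\begin{proof}
Let $K$ be a subspace of $\{u\in H^d(X):u(p)=0\}$ of finite dimension $k\geq1$. The null spaces of the forms $Q_t$ on $K$ decrease with $t$, and their intersection is zero because $X$ is connected. Hence $Q_t$ is positive definite on $K$ for all large $t$.

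Let $m\geq1$ be an integer, and let $R=m\kappa r$ with $r$ large. Apply Lemma \ref{det} with $t=R+i\kappa r$ for $i=0,\dots,m-1$, and multiply the results. The $m$ annuli are disjoint subsets of $B_p(2R)$, so their total volume is at most $A(2m\kappa r)^D$. With $C_0=A^2(2\kappa)^D$ we obtain
$$\det Q_{2R}\geq\theta^{\,mk-C_0m^D}\det Q_R.$$
This holds for every large multiple $R$ of $m\kappa$. Fixing one such $R$ and iterating,
$$\det Q_{2^jR}\geq\theta^{\,j(mk-C_0m^D)}\det Q_R\qquad(j\geq1).$$
On the other hand, by \eqref{V} and the growth condition, the matrix entries of $Q_t$ are $O(t^{2d+D})$ as $t\to\infty$. Thus $\det Q_{2^jR}=O(2^{jk(2d+D)})$. Taking logarithms, dividing by $j$ and letting $j\to\infty$, we find
$$mk-C_0m^D\leq k(2d+D)\log_\theta2.$$
Now choose $m=\lceil2(2d+D)\log_\theta2\rceil$. The right side is then at most $mk/2$, so $k\leq2C_0m^{D-1}$. Adding back the constant functions,
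$$\dim H^d(X)\leq1+2C_0m^{D-1}\leq Cd^{D-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Combine Lemma \ref{cayley} and Theorem \ref{general}.
\end{proof}

\section{Rough isometries and optimal dimension estimate}

For Theorem \ref{main2} it remains to check that \eqref{V} and \eqref{P} pass from $G$ to $X$. We use superscripts to distinguish balls and neighborhoods in $G$ from those in $X$.

\begin{definition}
A map $\phi:X\to G$ is a rough isometry if, for some $a\geq1$ and $b\geq0$, every point of $G$ is within distance $b$ of $\phi(X)$ and
$$a^{-1}d^X(x,y)-b\leq d^S(\phi x,\phi y)\leq a\,d^X(x,y)+b\qquad(x,y\in X).$$
\end{definition}

\begin{lemma}\label{rough}
If $(G,S)$ satisfies \eqref{growth} and there is a rough isometry $\phi:X\to G$, then $X$ satisfies \eqref{V} and \eqref{P} with the same $D$.
\end{lemma}

\begin{proof}
For $g\in G$ choose $\psi g\in X$ with $d^S(\phi\psi g,g)\leq b$. Then
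$$d^X(\psi g,\psi g')\leq a\,d^S(g,g')+3ab,\qquad d^X(x,\psi\phi x)\leq2ab,$$
and the fibers of $\phi$ and $\psi$ have diameter at most $ab$ and $2b$ respectively. Both graphs have bounded degree, and distinct vertices are at distance at least $1$. So there is an integer $c\geq1$ such that $\phi$ and $\psi$ are $c$-Lipschitz and at most $c$-to-one, and $d^X(x,\psi\phi x)\leq c$ for all $x$. Below, $C$ denotes constants depending only on $c$, $\Delta$ and $(G,S)$.

The inclusions $\phi(B_x(r))\subset B^G_{\phi x}(cr)$ and $\psi(B^G_{\phi x}(n))\subset B_x(cn+c)$ give
$$|B_x(r)|\leq c\,\beta_S(cr),\qquad|B_x(cn+c)|\geq c^{-1}\beta_S(n).$$
With \eqref{growth}, and the trivial bound $|B_x(r)|\geq1$ for small $r$, this proves \eqref{V}.

For \eqref{P}, put $v=u\circ\psi$ and $h(x)=\E(u,B_x(c))$. The Cauchy--Schwarz inequality along a geodesic gives $(u(x)-u(x'))^2\leq c\,h(x)$ whenever $d^X(x,x')\leq c$. Hence
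\begin{gather}
|\nabla v|^2(g)\leq c|S|\,h(\psi g),\label{gradv}\\
(u(x)-u(y))^2\leq3c\,h(x)+3c\,h(y)+3(v(\phi x)-v(\phi y))^2.\label{three}
\end{gather}
Sum \eqref{three} over $x\in\Omega$ and $y\in B_x(r)$, and let $\Omega'=N_{(c^2+c)r}(\Omega)$. By \eqref{V}, the first two terms contribute at most $Cr^D\sum_{\Omega'}h$. The map $(x,y)\mapsto(\phi x,\phi y)$ is at most $c^2$-to-one, so the third term contributes at most
$$3c^2\sum_{g\in\phi(\Omega)}\ \sum_{g'\in B^G_g(cr)}(v(g)-v(g'))^2\leq Cr^{D+2}\,\E\big(v,N^G_{cr}(\phi(\Omega))\big)\leq Cr^{D+2}\sum_{\Omega'}h.$$
The first inequality here is Lemma \ref{cayley}. The second follows from \eqref{gradv}, because $\psi$ is at most $c$-to-one and maps $N^G_{cr}(\phi(\Omega))$ into $\Omega'$. Finally, $\sum_{\Omega'}h\leq C\,\E(u,N_c(\Omega'))$ since $X$ has bounded degree. This proves \eqref{P} with $\lambda=c^2+2c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
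Combine Lemma \ref{rough} and Theorem \ref{general}.
\end{proof}

The application made in \cite{HJ} follows as well. A connected, locally finite graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits on vertices, and in that case its degree is bounded. Suppose that such a graph satisfies $|B_p(n)|\leq Cn^\alpha$ for some $C,\alpha>0$ and infinitely many $n$. Then it is roughly isometric to a Cayley graph of a finitely generated nilpotent group \cite[Theorem 5.11]{Wo}, and Theorem \ref{main2} gives the following.

\begin{corollary}
Let $X$ be an infinite quasi-transitive graph with $|B_p(n)|\leq Cn^\alpha$ for infinitely many $n$, and let $D$ be the homogeneous dimension of a nilpotent group roughly isometric to $X$. Then $\dim H^d(X)\leq C(X)\,d^{D-1}$ for all $d\geq1$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Al} G. K. Alexopoulos, \emph{Random walks on discrete groups of polynomial volume growth}, Ann. Probab. 30 (2002), 723--801.

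\bibitem{Ba} H. Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. 25 (1972), 603--614.

\bibitem{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. 146 (1997), 725--747.

\bibitem{CM2} T. H. Colding and W. P. Minicozzi II, \emph{Weyl type bounds for harmonic functions}, Invent. Math. 131 (1998), 257--298.

\bibitem{CS1} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{CS2} T. Coulhon and L. Saloff-Coste, \emph{Vari\'et\'es riemanniennes isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana 11 (1995), 687--726.

\bibitem{De} T. Delmotte, \emph{Harnack inequalities on graphs}, S\'emin. Th\'eor. Spectr. G\'eom. 16 (1997--1998), 217--228.

\bibitem{G} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--73.

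\bibitem{HJ} B. Hua and J. Jost, \emph{Polynomial growth harmonic functions on groups of polynomial volume growth}, Math. Z. 280 (2015), 551--567; arXiv:1201.5238.

\bibitem{Kl} B. Kleiner, \emph{A new proof of Gromov's theorem on groups of polynomial growth}, J. Amer. Math. Soc. 23 (2010), 815--829.

\bibitem{L} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. 4 (1997), 35--44.

\bibitem{LW} P. Li and J. Wang, \emph{Counting dimensions of $L$-harmonic functions}, Ann. of Math. 152 (2000), 645--658; arXiv:math/0009254.

\bibitem{MPTY} T. Meyerovitch, I. Perl, M. Tointon and A. Yadin, \emph{Polynomials and harmonic functions on discrete groups}, Trans. Amer. Math. Soc. 369 (2017), 2205--2229; arXiv:1505.01175.

\bibitem{P} P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983), 415--445.

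\bibitem{ST} Y. Shalom and T. Tao, \emph{A finitary version of Gromov's polynomial growth theorem}, Geom. Funct. Anal. 20 (2010), 1502--1547.

\bibitem{T} T. Tao, \emph{A proof of Gromov's theorem}, blog post, What's new, 2010.

\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\bibitem{Wo} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
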